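# Holonomy classifies quasi-homogeneous foliations in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Genzmer classified plane generalized curves with quasi-homogeneous separatrices by their projective holonomy. We extend this classification, in its analytic and formal versions, to codimension one foliations of $(\mathbb C^n,0)$ with an arbitrary quasi-homogeneous separatrix. Saddle-nodes and dicritical singularities are allowed, with one extra invariant for each negative rational residue. For non-dicritical residues we determine exactly which holonomy representations occur. In the plane we also allow divergent separatrices.

## 1. Introduction

### 1.1. Known results

Genzmer [G1] proved that a non-dicritical generalized curve in $(\mathbb C^2,0)$ with quasi-homogeneous separatrix set is determined, analytically or formally, by that set and by the projective holonomy of the central component of its resolution. (The Camacho–Sad indices must also be fixed; see Example 1.) This extends the theorem of Cerveau and Moussu [CM]. Another proof is in [CS]. To my knowledge, the best further results are these.

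* For plane foliations with saddle-nodes, classification by holonomy is known for reduced singularities [MR] and for nilpotent ones (see [BMS], [FM]).
* For $n\ge3$ it is known for simple singularities [CMo] and for some cuspidal foliations of $(\mathbb C^3,0)$. Fernández-Sánchez, Mozo-Fernández and Neciosup [FMN2] treat the separatrices $z^2+\prod(y^p-a_ix^q)^{d_i}=0$, under linearizability hypotheses on auxiliary holonomy groups.
* Codimension one germs with prescribed holonomy have been constructed in the plane [LN], [PY], [G2].

### 1.2. Setting

Unless stated otherwise, we work in either the analytic or the formal category. Accordingly, $\mathrm{Diff}$ is the group of convergent or of formal automorphisms of $(\mathbb C,0)$.

Fix $n\ge2$ and positive integer weights $w_1,\dots,w_n$ with greatest common divisor $1$. Put
$$t\cdot x=(t^{w_1}x_1,\dots,t^{w_n}x_n),\qquad R=\sum w_jx_j\partial_{x_j}.$$
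Let $f=f_1\cdots f_r$ be a reduced quasi-homogeneous polynomial, with irreducible factors of weights $d_i$. Put $S=\{f=0\}$, $S_i=\{f_i=0\}$ and $U=\mathbb C^n\setminus S$. The singularities of $S$ are arbitrary.

A 1-form $\eta$ is *logarithmic* along $S$ if $f\eta$ and $df\wedge\eta$ have no poles. Its contraction with a vector field tangent to $S$ then has no pole.

**Definition.** $\mathcal Q(S)$ is the set of foliation germs defined by an integrable logarithmic form
$$\eta=\eta_0+\eta_1+\eta_2+\cdots,\qquad L_R\eta_k=k\eta_k,\qquad i_R\eta=1 .$$

The foliation determines $\eta$. Contracting $\eta\wedge d\eta=0$ with $R$ gives $d\eta=\eta\wedge L_R\eta$, so $d\eta_0=0$. Hence $\eta_0$ has constant residues, and
$$\eta_0=\sum\alpha_i\frac{df_i}{f_i},\qquad \sum\alpha_id_i=1,$$
because a holomorphic 1-form of weight $0$ vanishes. We call $\alpha=(\alpha_i)$ the *residues*.

A component $S_i$ is *resonant* if $\alpha_i\in\mathbb Q_{<0}$. We call $\alpha$ *non-dicritical* if $\operatorname{Res}_0c^*\eta_0\notin\mathbb Q_{<0}$ for every holomorphic arc $c:(\mathbb C,0)\to\mathbb C^n$ not contained in $S$. In that case no component is resonant.

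**Holonomy.** Let $\mu(x,t)=t\cdot x$. Then
$$\mu^*\eta=\frac{dt}t+\sum_{k\ge0}t^k\eta_k$$
defines a foliation that is regular along its leaf $U\times\{0\}$. By a *first integral* we mean a local first integral $\sum_{k\ge0}h_k(x)t^{k+1}$ of this foliation, with $h_0$ nowhere zero.

Fix $p\in U$ and let $H$ be the first integral with $H(p,t)=t$. Continuation along a loop $\gamma$ changes $H$ into $\rho(\gamma)\circ H$. This defines the *projective holonomy*
$$\rho:\pi_1(U,p)\to\mathrm{Diff}.$$
Since $\mu$ factors through the weighted blow-up, $\rho$ is the holonomy of its exceptional divisor, up to the usual inversion. For $n=2$ this divisor is the central component of [G1].

Suppose $S_i$ is resonant and $q_i\in S_i\setminus\operatorname{Sing}S$. Lemma 3 gives a *distinguished* first integral, unique up to a constant factor,
$$K_i=\prod_jf_j^{\alpha_j}\cdot\Big(t+\sum_{k\ge1}b_k(x)t^{k+1}\Big),\qquad b_k\text{ holomorphic near }q_i .$$
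Continuing it to $p$ along a fixed path gives $K_i=\kappa_i\circ H$ with $\kappa_i\in\mathrm{Diff}$. The *decorated holonomy* is $(\rho,(\mathbb C^*\kappa_i)_i)$. An element $g\in\mathrm{Diff}$ *conjugates* it to $(\rho',(\mathbb C^*\kappa_i')_i)$ if $\rho'=g\rho g^{-1}$ and $\kappa_i'\circ g\in\mathbb C^*\kappa_i$. Without resonant components it is just $\rho$.

**Automorphisms.** An automorphism of $(\mathbb C^n,0)$ is

* *radial* if it is $x\mapsto u(x)\cdot x$ for a unit $u$;
* *graded* if its $j$-th component has weight $w_j$ for all $j$;
* *filtered* if its $j$-th component has only terms of weight $\ge w_j$ for all $j$.

The weights are *adapted* if every formal automorphism preserving $S$ can be written $\Psi\circ\Theta$, where $\Theta$ is filtered and $\Psi$ is a finite composition of flows of holomorphic vector fields tangent to $S$ and vanishing at $0$. The weights $(1,\dots,1)$ are trivially adapted.

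### 1.3. New results

**Theorem A (classification).** *Let $\mathcal F,\mathcal F'\in\mathcal Q(S)$.*

1. *Suppose they have the same residues and $g$ conjugates their decorated holonomies. Then there is a radial automorphism $\Phi(x)=u(x)\cdot x$ with $\Phi^*\mathcal F'=\mathcal F$ and $t\,u(t\cdot p)=g(t)$.*
2. *Suppose the weights are adapted. The pairs $(\mathcal F,S)$ and $(\mathcal F',S)$ are conjugate if and only if, for some graded automorphism $L$ preserving $S$, the foliations $\mathcal F$ and $L^*\mathcal F'$ have the same residues and conjugate decorated holonomies.*

A *generalized hypersurface* is a foliation whose generically transverse plane sections are non-dicritical generalized curves [FMN1]. A non-dicritical plane foliation is of *second type* if no saddle-node of its reduction has its weak separatrix in the exceptional divisor.

**Proposition 1.**

(a) *Every generalized hypersurface with separatrix set $S$ lies in $\mathcal Q(S)$ and has non-dicritical residues. The same holds for every formal non-dicritical plane foliation of second type whose formal separatrix set is $S$.*

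(b) *Every quasi-homogeneous hypersurface germ has adapted weights in suitable holomorphic coordinates.*

**Corollary.** *In any dimension, let $S$ be quasi-homogeneous and choose adapted weights. Two generalized hypersurfaces with separatrix set $S$ are conjugate if and only if, up to a graded automorphism of $S$, they have the same residues and conjugate projective holonomies.*

For $n=2$ this is the theorem of [G1]. It applies to the foliations of [FMN2] with no linearizability hypothesis.

**Theorem B (realization).** *Let $\alpha$ be non-dicritical, with $\sum\alpha_id_i=1$. A homomorphism $\rho:\pi_1(U,p)\to\mathrm{Diff}$ is conjugate to the holonomy of some $\mathcal F\in\mathcal Q(S)$ with residues $\alpha$ if and only if the following hold.*

* **(B1)** *$\rho(\gamma)'(0)=\exp\int_\gamma\eta_0$ for all $\gamma$.*
* **(B2)** *$\rho$ is trivial on the loop $s\mapsto e^{2\pi is}\cdot p$.*
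* **(B3)** *(Analytic case only.) For a meridian $\gamma_i$ of each $S_i$, the germ $\rho(\gamma_i)$ is conjugate to the monodromy around $y=0$ of a first integral of some holomorphic plane germ $\frac{dt}t+a(y,t)\frac{dy}y$ with $a(y,0)=\alpha_i$.*

Condition (B3) follows from (B1) when $\alpha_i\notin(-\infty,0]$. For $\alpha_i\notin\mathbb R$ this is Koenigs' linearization theorem. For $\alpha_i>0$ it is the theorem of Pérez-Marco and Yoccoz [PY]: every germ with multiplier $e^{-2\pi i\alpha_i}$ is the holonomy of a saddle with eigenvalue ratio $-\alpha_i$.

Finally, let $\mathcal F$ be a holomorphic non-dicritical plane foliation of second type. Suppose a formal automorphism $\Theta$ maps $S$ onto the union of its formal separatrices, which may diverge. After a polynomial change of coordinates, $\Theta$ is tangent to the identity to high order. We define the residues of $\mathcal F$ as those of $\Theta^*\mathcal F$. The foliation $\mu^*\mathcal F$ is still regular along $U\times\{0\}$, so $\mathcal F$ has a convergent projective holonomy.

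**Theorem C (divergent separatrices).** *Two such foliations with the same $S$, the same residues and analytically conjugate projective holonomies are analytically conjugate.*

Thus "generalized curve" can be replaced by "second type" in [G1]. Saddle-nodes whose weak separatrix lies in the divisor, as in [FM], are not covered.

**Sources of the methods.** Path lifting goes back to [MM] and [CM]. Lemma 3(a) is a form of the Mattei–Moussu theorem with parameters; compare the elementary proof in [DL], which also allows saddle-nodes with a convergent central manifold. Step 1 in §5 is a nonlinear analogue of Deligne's canonical extension. Obtaining convergent normal forms by regluing a neighbourhood of a rational curve is an idea I take from Loray [L]. Algebraic groups of jets are used as in [HM].

## 2. Two lemmas

A *$t$-series* on a complex manifold is a series $\sum\varphi_k(x)t^k$ with holomorphic coefficients. It is *convergent* if locally $|\varphi_k|\le C^{k+1}$. By the maximum principle, a $t$-series that converges off a hypersurface converges everywhere.

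**Lemma 2.** *Let $P_k$ be quasi-homogeneous polynomials of weight $k$ with $|P_k|\le C^{k+1}$ on a nonempty open set. Then $\sum P_k$ converges near $0$.*

*Proof.* Since $\deg P_k\le k$, Cauchy's inequalities on a small polydisc in that open set give $|P_k|\le C_1^{k+1}$ on the unit polydisc. Now use $P_k(\varepsilon\cdot x)=\varepsilon^kP_k(x)$. ∎

**Lemma 3.** *On a polydisc with coordinates $x=(y,x')$, let*
$$\theta=\frac{dt}t+\sum t^k\theta_k,\qquad\theta'=\frac{dt}t+\sum t^k\theta_k'$$
*be integrable, with all $\theta_k,\theta_k'$ logarithmic along $y=0$. Suppose $\theta_0=\theta_0'$, with residue $a$.*

(a) *Let $\varphi=\sum_{k\ge0}\varphi_kt^{k+1}$ be a $t$-series on $\{y\ne0\}$, with $\varphi_0$ a nonzero constant, such that $(x,t)\mapsto(x,\varphi)$ pulls $\theta'$ back to a multiple of $\theta$. If $a\notin\mathbb Q_{<0}$, every $\varphi_k$ extends holomorphically across $y=0$.*

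(b) *If $a<0$, then $\theta$ has a unique first integral $e^{\int\theta_0}\sum_{k\ge0} b_kt^{k+1}$ with $b_0=1$ and all $b_k$ holomorphic on the polydisc. It converges if $\theta$ does.*

*Proof.* The form $\theta_0$ is closed. Multiplying $t$ by a unit in $x$, we may assume $\theta_0=a\,dy/y$.

(a) The hypothesis reads
$$d_x\varphi+\sum_k\varphi^{k+1}\theta_k'=\partial_t\varphi\sum_kt^{k+1}\theta_k .$$
The coefficient of $t^{k+1}$ expresses $d\varphi_k-k\varphi_k\theta_0$ as a combination of the $\theta_j$ and $\theta_j'$, with coefficients polynomial in $\varphi_0,\dots,\varphi_{k-1}$. Contract with $y\partial_y$. By induction, $(y\partial_y-ka)\varphi_k$ is holomorphic. Write $\varphi_k=\sum_{m\in\mathbb Z}c_m(x')y^m$. Then $(m-ka)c_m=0$ for $m<0$, so these $c_m$ vanish.

(b) Put $a_k=\theta_k(y\partial_y)$ and $X=y\partial_y-\sum a_kt^{k+1}\partial_t$. For $K=y^a\sum b_kt^{k+1}$, the equation $XK=0$ is
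$$(y\partial_y+k|a|)\,b_k=\sum_{j=1}^k(k-j+1)\,a_jb_{k-j}.\tag{1}$$
For $k\ge1$ the operator on the left has inverse $b\mapsto\int_0^1s^{k|a|-1}b(sy,x')\,ds$. So $b_0=1$ determines all the $b_k$. In the sup norm on a smaller polydisc,
$$\|b_k\|\le|a|^{-1}\sum_{j=1}^k\|a_j\|\,\|b_{k-j}\|.$$
Hence the $\|b_k\|$ grow at most geometrically if the $\|a_k\|$ do.

Let $Y$ be the lift of $\partial/\partial x'_j$ tangent to the foliation. It commutes with $X$ by integrability. So the coefficients of $y^{-a}YK$ satisfy (1) with initial term $0$, and $YK=0$. Thus $K$ is a first integral. ∎

## 3. Proof of Theorem A

### Part 1

Define $\varphi=\sum\varphi_k(x)t^{k+1}$ near $p$ by
$$H'(x,\varphi(x,t))=g(H(x,t)).\tag{2}$$
It continues along all paths in $U$, and it is single-valued because $\rho'=g\rho g^{-1}$. Since $\eta_0=\eta_0'$, the coefficient $\varphi_0$ is the constant $g'(0)$.

By Lemma 3(a), the $\varphi_k$ extend across $S_i\setminus\operatorname{Sing}S$ when $S_i$ is not resonant.

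If $S_i$ is resonant, (2) gives $K_i'(x,\varphi)=cK_i(x,t)$ for a constant $c$. Cancel the factor $\prod f_j^{\alpha_j}$ and solve for $\varphi$. This shows that the $\varphi_k$ are holomorphic near $q_i$. Their negative Laurent coefficients then vanish along all of the connected manifold $S_i\setminus\operatorname{Sing}S$.

As $\operatorname{Sing}S$ has codimension at least two, every $\varphi_k$ is entire.

The field $R-t\partial_t$ annihilates $\mu^*\eta$ and $\mu^*\eta'$, hence also $H$ and $H'$. Applying it to (2) gives $R\varphi=t\partial_t\varphi-\varphi$, that is, $R\varphi_k=k\varphi_k$. So $\varphi_k$ is a polynomial of weight $k$.

Put $u=\sum\varphi_k$. In the analytic case $\varphi$ converges near $p$, so $u$ converges by Lemma 2. We have $\varphi(x,t)=t\,u(t\cdot x)$. Therefore $\Phi(x)=u(x)\cdot x$ satisfies
$$\Phi(\mu(x,t))=\mu(x,\varphi(x,t)).$$
By (2), $\Phi^*\mathcal F'=\mathcal F$ and $\varphi(p,t)=g(t)$. ∎

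### Part 2

Sufficiency follows from part 1. Necessity needs two lemmas.

**Lemma 4.** *Let $\Theta$ be a filtered automorphism preserving $S$, with graded part $L$, and let $\mathcal F'\in\mathcal Q(S)$. Then $\Theta^*\mathcal F'$ and $L^*\mathcal F'$ lie in $\mathcal Q(S)$, and they have the same residues and conjugate decorated holonomies.*

*Proof.* The map $\Theta_t(x)=t^{-1}\cdot\Theta(t\cdot x)$ is a $t$-series with $\Theta_0=L$. Its Jacobian determinant at $0$ does not depend on $t$. So $L$ is invertible and $\Theta^{-1}$ is filtered. Each $f_j\circ\Theta$ is a unit times some $f_{j'}$, so
$$f_j\circ\Theta_t=(f_j\circ L)(1+O(t))\tag{3}$$
with holomorphic coefficients. In particular $L$ preserves $S$.

The logarithmic form $\Theta^*\eta'$ has only terms of weight $\ge0$, and its term of weight $0$ is $L^*\eta_0'$. Dividing by the unit $i_R\Theta^*\eta'$ proves the assertions on $\mathcal Q(S)$ and on the residues.

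Composition with $(x,t)\mapsto(\Theta_t(x),t)$ sends first integrals of $\mathcal F'$ at $L(x)$ to first integrals of $\Theta^*\mathcal F'$ at $x$. It commutes with continuation and with the action of $\mathrm{Diff}$. By (3) it preserves distinguished first integrals. The same holds with $L$ in place of $\Theta$, so the decorated holonomies are conjugate. ∎

**Lemma 5.** *Let $\Psi_s=\exp(sX_1)\circ\dots\circ\exp(sX_m)$, where the $X_j$ are tangent to $S$ and vanish at $0$. If $\mathcal F'$ and $\Psi_1^*\mathcal F'$ both lie in $\mathcal Q(S)$, they are conjugate by a radial automorphism.*

*Proof.* We use Moser's path method. The pull-back of $\eta'$ by $(x,s)\mapsto\Psi_s(x)$ is an integrable form $\Omega=\Psi_s^*\eta'+h\,ds$. Put $e=i_R\Omega$. Both $h$ and $e$ are contractions of a logarithmic form with fields tangent to $S$, so they have no poles. The function $e(0,s)$ is entire, and $e(0,0)=1$.

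Let $\eta''$ be the normalized form of $\Psi_1^*\mathcal F'$, so that $\Psi_1^*\eta'=e(\cdot,1)\,\eta''$. Contracting with $\Psi_1^*R$, which is tangent to $S$, gives $1=e(\cdot,1)\,i_{\Psi_1^*R}\eta''$. Hence $e(0,1)\ne0$.

Join $0$ to $1$ by a path in $\mathbb C$ avoiding the zeros of $e(0,\cdot)$. The field $\partial_s-(h/e)R$ annihilates $\Omega$, so its flow preserves the foliation $\Omega=0$. Its flow along the path is the required radial conjugacy. ∎

Now suppose $\Phi$ preserves $S$ and $\Phi^*\mathcal F'=\mathcal F$. Write $\Phi=\Psi\circ\Theta$ as in the definition of adapted weights; $\Theta$ converges if $\Phi$ does. By Lemma 4, $\Psi^*\mathcal F'=(\Theta^{-1})^*\mathcal F$ lies in $\mathcal Q(S)$. By Lemma 5 we may replace $\Psi$ by a radial automorphism. Then $\Phi$ is filtered, and Lemma 4 finishes the proof. ∎

## 4. Proof of Proposition 1

### Part (a)

We use the desingularization theorem for generalized hypersurfaces ([CLS] for $n=2$, [FMN1] in general; see also [CC]). There is a composition $\pi$ of blow-ups with smooth centres such that $D=\pi^{-1}(S)$ has normal crossings, contains the exceptional divisor, and has the following property. Near each point of $\pi^{-1}(0)$, where $D=\{y_1\cdots y_l=0\}$, the foliation is generated by a logarithmic form whose residues $a_j$ satisfy
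$$\sum m_ja_j(0)\ne0\qquad\text{for all }m\in\mathbb N^l\setminus\{0\}.\tag{4}$$

These forms span a line bundle $N\subset\Omega^1(\log D)$. On each exceptional component, the residue trivializes $N$. Let $\omega$ define $\mathcal F$, with zeros of codimension at least two. Then $\pi^*(\omega/f)$ is a meromorphic section of $N$. Its divisor $Z$ is exceptional and has degree $0$ on every curve contracted by $\pi$.

It follows that $Z=0$. Indeed, a line in a fibre of the last blow-up shows that $Z$ is pulled back from the previous stage, and we conclude by induction. Lifting arcs and using (4), we obtain:

$(*)$ *For every arc $c\not\subset S$ with $c(0)=0$, the form $c^*(\omega/f)$ has a pole of order exactly one.*

For a formal plane foliation of second type, take for $\pi$ a reduction of singularities with at least one blow-up. Then (4) holds whenever $m_j>0$ for some exceptional component. This is all the argument uses, so $(*)$ holds again.

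Applying $(*)$ to $s\mapsto s\cdot p$ shows that $i_R(\omega/f)$ is a unit. So $\eta=\omega/i_R\omega$ is logarithmic and satisfies $(*)$.

Suppose its lowest term $\eta_k$ has $k<0$. Choose $x\in U$ and $b\in\mathbb C^n$ with $\eta_k(x)(b)\ne0$. On the arc $s^2\cdot(x+sb)$, the form $\eta$ has a pole of order $-2k\ge2$, contradicting $(*)$. Hence $\mathcal F\in\mathcal Q(S)$.

Now let $c\not\subset S$ be any arc, and put $c_m(s)=c(s^m)$. For $k,m\ge1$ and $\lambda\in\mathbb C^*$, the pull-back of $\eta$ by the arc $(\lambda s^k)\cdot c_m(s)$ is
$$k\frac{ds}s+\sum_j\lambda^js^{kj}c_m^*\eta_j .\tag{5}$$
Since $\lambda$ is arbitrary, $(*)$ shows that each summand has at most a simple pole. Taking $k=1$ and $m>j$ shows that $c^*\eta_j$ itself has at most a simple pole. So the residue of (5) is $k+m\operatorname{Res}c^*\eta_0$. It is nonzero for all $k,m\ge1$, which means that $\alpha$ is non-dicritical. ∎

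### Part (b)

Fix an integer $\nu\ge\max w_j/\min w_j$. Let $G_k$ be the algebraic group of automorphisms of $\mathcal O/\mathfrak m^{k+1}$ preserving the image of $(f)$. As $l\to\infty$, the images of $G_l$ in $G_k$ stabilize. These stable images surject onto one another, and so do their Lie algebras.

Hence the $\nu$-jets of formal automorphisms preserving $S$ form an algebraic group $G$. Each element of its Lie algebra is the jet of a formal vector field tangent to $S$ and vanishing at $0$. This field can be chosen holomorphic, because the equation $X(f)=af$ is linear and $\widehat{\mathcal O}$ is flat over $\mathcal O$. So every element of the identity component $G^0$ is the jet of a composition $\Psi$ of holomorphic flows.

Let $\sigma:\mathbb C^*\to G$ be the given action. Let $T$ be a maximal torus containing its image, and let $W=N_G(T)/Z_G(T)$, a finite group. The cocharacter $\sigma'=\prod_{v\in W}v\sigma v^{-1}$ commutes with $N_G(T)$. Each of its weights $w_j'$ on $\mathfrak m/\mathfrak m^2$ is a sum of $|W|$ of the original weights. So $w_j'>0$ and $\max w_j'/\min w_j'\le\nu$.

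Choose a holomorphic field $X$ tangent to $S$ whose jet generates $\sigma'$. By the Poincaré–Dulac theorem, in suitable holomorphic coordinates its semisimple part is $R'=\sum w_j'x_j\partial_{x_j}$. By Jordan decomposition in each jet space, $R'$ preserves $(f)$ and has the same $\nu$-jet as $X$. So $S$ has a quasi-homogeneous equation for the weights $w'$.

Conjugacy of maximal tori gives $G=G^0N_G(T)$. Thus every automorphism preserving $S$ is $\Psi\circ\Theta$, where the $\nu$-jet of $\Theta$ commutes with $\sigma'$. Monomials of degree greater than $\nu$ have weight greater than $\max w_j'$, so $\Theta$ is filtered for $w'$. Finally, divide $w'$ by its greatest common divisor. ∎

## 5. Proof of Theorem B

The conditions are necessary. (B1) comes from the linear term of $H$. (B2) comes from the identity $H(s\cdot x,t)=H(x,st)$. (B3) comes from restriction to a disc transverse to $S_i$.

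For sufficiency, let $\mathcal T$ be the locally constant sheaf of $\mathrm{Diff}$-torsors on $U$ defined by $\rho$. It has a germ $\tau_0$ at $p$ whose continuation along $\gamma$ is $\rho(\gamma)\tau_0$. By (B1), the formula
$$\ell(g\tau_0)=g'(0)\,t\exp\int_p^x\eta_0$$
extends to all local sections of $\mathcal T$. We seek a *realization*: a foliation in $\mathcal Q(S)$, together with a $\mathrm{Diff}$-equivariant sheaf map $\tau\mapsto H_\tau=\ell(\tau)+O(t^2)$ from $\mathcal T$ to its first integrals.

In Steps 1–3 all weights equal $1$. Put $\mathbb P=\mathbb P^{n-1}$, and let $\Lambda=\mathcal O_{\mathbb P}(-1)$ be the blow-up of $\mathbb C^n$ at $0$. By (B2), $\mathcal T$ descends to $\mathbb P\setminus\{f=0\}$. Each $\ell(\tau)$ is then a fibrewise linear function on $\Lambda$.

Let $j:Y\to\mathbb P$ be a map from a manifold such that $D=j^{-1}\{f=0\}$ is a normal crossing divisor. Locally $D=\{y_1\cdots y_l=0\}$, and there is a linear fibre coordinate $t$ on $j^*\Lambda$ in which the $\ell(\tau)$ are constant multiples of $ty^\beta$. Each $\beta_q$ is the residue of $\eta_0$ on an arc, so $\beta_q\notin\mathbb Q_{<0}$.

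A *model over $Y$* is an equivariant sheaf map $\tau\mapsto H_\tau=\ell(\tau)+O(t^2)$, from $j^*\mathcal T$ to $t$-series on $j^*\Lambda$ over $Y\setminus D$, such that
$$\frac{dH_\tau}{t\,\partial_tH_\tau}=\frac{dt}t+\sum t^k\theta_k$$
has all $\theta_k$ logarithmic along $D$. This form does not depend on $\tau$. Solving $H'_\tau(y,\varphi)=H_\tau(y,t)$, and applying Lemma 3(a) and extension in codimension two, gives:

**(M)** *Two models over $Y$ differ by a unique fibre-preserving automorphism $t\mapsto t+O(t^2)$ of $j^*\Lambda$. It converges if both models do.*

### Step 1. A formal realization

We first construct formal models locally. The monodromies $g_1,\dots,g_l$ of a section $\tau$ around the branches of $D$ commute. Take their Jordan decompositions and linearize the semisimple parts simultaneously. After a formal change of $\tau$, we have $\ell(\tau)=ty^\beta$ and
$$g_q=e^{2\pi i\beta_q}\exp(2\pi iV_q),\qquad V_q=\sum_{k\ge1}a_{qk}z^{k+1}\partial_z .$$
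The $V_q$ commute with one another and with all the maps $z\mapsto e^{2\pi i\beta_{q'}}z$. So $a_{qk}\ne0$ implies $k\beta\in\mathbb Z^l$. As no $\beta_q$ is a negative rational, it implies $k\beta\in\mathbb N^l$. Put
$$H_\tau=\exp\Big(\sum_q(\log y_q)V_q\Big)(ty^\beta).$$
This series has monodromies $g_q$. It is a first integral of
$$\frac{dt}t+\sum_q\Big(\beta_q+\sum_ka_{qk}t^ky^{k\beta}\Big)\frac{dy_q}{y_q},$$
which is logarithmic. So it defines a local model.

Now let $j:Y\to\mathbb P$ be an embedded resolution of $\{f=0\}$. By (M), the local models on a finite cover differ by a cocycle of formal automorphisms $t\mapsto t+O(t^2)$. The sheaf of these automorphisms is filtered by order, with graded pieces $j^*\mathcal O(k)$ for $k\ge1$. Since
$$H^1(Y,j^*\mathcal O(k))=H^1(\mathbb P,\mathcal O(k))=0,$$
the cocycle can be trivialized order by order. This gives a formal model over $Y$.

The map $j$ is an isomorphism over the complement of a set of codimension at least two. So the model gives logarithmic forms $\eta_k$ of weight $k$ on $\mathbb C^n$, outside codimension two. The forms $f\eta_k$ and $df\wedge\eta_k$ extend to $\mathbb C^n$. Thus $\eta=\sum\eta_k$ is a formal realization.

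### Step 2. Convergence over generic lines

Assume now that $\rho$ is convergent and satisfies (B3). Choose linear coordinates with $p=(1,0,\dots,0)$, and use the chart $x=t(1,z)$ of $\Lambda$, with $z\in\mathbb C^{n-1}$. Write
$$H_{\tau_0}=\sum_{k\ge0} h_k(z)t^{k+1},\qquad h_0(0)=1.$$
Call a model *normalized* if $h_k=O(|z|^{k+1})$ for all $k\ge1$.

For any polynomial $Q$ of degree at most $k$, the map $t\mapsto t+Q(z)t^{k+1}$ is a radial automorphism. It replaces $h_k$ by $h_k+h_0Q$ and leaves the earlier coefficients unchanged. So we may assume that our formal realization is normalized.

Let $A\subset\mathbb P$ be a line through $[p]$ that meets $\{f=0\}$ transversally at smooth points. Such lines form a dense open subset of the lines through $[p]$. In the rest of this step, $z$ is a linear coordinate on $A$.

There is only one normalized formal model over $A$. Indeed, two of them differ by an automorphism, by (M). Its first nontrivial term would be $Q(z)t^{k+1}$ with $\deg Q\le k$ and $Q=O(z^{k+1})$, forcing $Q=0$.

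We now construct a *convergent* normalized model over $A$. By (B3), convergent models exist near every point of $A$. By (M), they glue to a germ of surface $N$ along $A$. This surface is fibred over $A$, has normal bundle $\Lambda|_A$, and carries the functions $H_\tau$. Near $[p]$ it has coordinates $(z,\zeta)$ with $\zeta=H_{\tau_0}$.

Form a new surface $N'$ by replacing this chart with a chart $(z,\xi)$, glued over an annulus by $\xi=z\zeta$. The linear function $zt$ on $\Lambda|_A$ is nonzero on every fibre except the one over $[p]$. In the new chart it equals $\xi/h_0(z)$ to first order. So it trivializes the conormal bundle of $A$ in $N'$.

Savel'ev's theorem [Sa] says that a smooth rational curve of self-intersection $0$ has a product neighbourhood. Hence $A$ has a global reduced equation $T$ in $N'$. Composing $T$ with an element of $\mathrm{Diff}$, we arrange that $T(0,\xi)=\xi$. The linear part of $T$ is then $zt$, and near $[p]$
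$$\xi=\sum_{k\ge0}b_k(z)T^{k+1},\qquad b_0=h_0,\qquad b_k(0)=0\ \ (k\ge1).$$

Through $\xi=z\zeta$, the function $T$ is also holomorphic on $N$, and it is divisible by $z$ near $[p]$. The equation $zt=T$ therefore defines a fibre-preserving isomorphism from $N$ to the germ of $\Lambda|_A$ along $A$, equal to the identity on normal bundles. In the resulting convergent model,
$$H_{\tau_0}=\xi/z=\sum_{k\ge0}b_k(z)z^kt^{k+1}.$$
This model is normalized. By uniqueness, it is the restriction to $A$ of our formal realization.

### Step 3. Convergence

Regard $H_{\tau_0}$ as a formal power series in $(z,t)\in\mathbb C^n$, with homogeneous parts $P_k$. By Step 2, $\sup_k|P_k|^{1/k}$ is finite at every point of a dense open set. By Baire's theorem it is bounded on some ball. By Lemma 2, $H_{\tau_0}$ converges.

Hence $\eta=dH_{\tau_0}/(t\,\partial_tH_{\tau_0})$ converges near $(z,t)=0$. The homogeneous parts of the coefficients of $f\eta$ thus have geometric bounds on an open subset of $\mathbb C^n$. By Lemma 2 again, $f\eta$ converges. This proves the theorem when all weights equal $1$.

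### Step 4. General weights

Let $P(y)=(y_1^{w_1},\dots,y_n^{w_n})$, the quotient map of a finite diagonal group $\Gamma$. Since $P(ty)=t\cdot P(y)$, the hypersurface $P^{-1}(S)$ is homogeneous. The form $P^*\eta_0$ has non-dicritical residues, because $P$ maps arcs to arcs.

The sheaf $P^*\mathcal T$ satisfies (B1) and (B2). It also satisfies (B3): a meridian upstairs maps to a conjugate of some $\gamma_i^m$, the corresponding residue is $m\alpha_i$, and we can pull back the plane germ by $y\mapsto y^m$. So $P^*\mathcal T$ has a realization $(\tilde\eta,(H_\tau))$.

Its pull-back by $\delta\in\Gamma$ is another realization, since $P\circ\delta=P$. The proof of Theorem A(1) gives a unique map
$$A_\delta(y,t)=(\delta y,\ t\,u_\delta(ty)),\qquad u_\delta(0)=1,$$
with $H_\tau\circ A_\delta=H_\tau$ for all local sections $\tau$ of $\mathcal T$. By uniqueness, the $A_\delta$ form an action of $\Gamma$.

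The function $|\Gamma|^{-1}\sum_\delta t\,u_\delta(ty)$ is invariant under this action. Taking it as the new coordinate $t$ is a radial change of coordinates, after which $A_\delta(y,t)=(\delta y,t)$. So $\tilde\eta$ becomes $\Gamma$-invariant.

The invariant forms $(f\circ P)\tilde\eta$ and $d(f\circ P)\wedge\tilde\eta$ have no poles. An invariant form without poles is a series in monomial forms $y^a\bigwedge_{j\in J}dy_j/y_j$, with $w_j\mid a_j$ for all $j$ and $a_j>0$ for $j\in J$. It is therefore the pull-back by $P$ of a form without poles.

Hence $\tilde\eta=P^*\eta$, where $\eta$ defines an element of $\mathcal Q(S)$ with residues $\alpha$. The $H_\tau$ descend over $U\cap(\mathbb C^*)^n$, whose fundamental group surjects onto that of $U$. So the holonomy of $\eta$ is conjugate to $\rho$. ∎

## 6. Proof of Theorem C

If $S$ is smooth, both foliations are regular. So assume $S$ is singular. As $f$ is reduced, its weight $d$ satisfies $m:=d-w_1-w_2\ge0$.

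Apply Proposition 1(a) and the formal Theorem A(1) to $\Theta^*\mathcal F$ and $\Theta'^*\mathcal F'$, transporting first integrals as in Lemma 4. We obtain a filtered formal automorphism $\Phi$ with $\Phi^*\mathcal F'=\mathcal F$. Its lift satisfies $H'\circ\Phi=g\circ H$, where $g$ is the given convergent conjugacy. Thus:

$(**)$ *Composition with $\Phi$ sends convergent first integrals to convergent first integrals.*

We shall make $\Phi$ converge by moving it along the leaves.

Let $M$ be the weighted blow-up of $(\mathbb C^2,0)$ and $E$ its exceptional curve. Locally, $M$ is a finite cyclic quotient of a chart $(y,t)\mapsto t\cdot c(y)$, where $c$ is a disc transverse to the orbits. In these charts, $\Phi$ lifts equivariantly to a $t$-series that is the identity on $E=\{t=0\}$.

A holomorphic vector field $v$ defining $\mathcal F'$ lifts as $t^mV$, with $V$ tangent to $E$. The zeros of $V$ on $E$ are the points given by the $S_i$. Up to a common factor, the eigenvalues there are $1$ along $E$ and $-\alpha_i\notin\mathbb Q_{>0}$.

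For a local $t$-series $\lambda$ vanishing on $E$, put
$$\Phi^\lambda(a)=\exp(\lambda(a)v)(\Phi(a)).$$
This map still satisfies $(**)$. Call $\lambda$ *good* if $\Phi^\lambda$ converges.

**Claim 1.** *Good series exist near every point of $E$.*

Choose a local holomorphic function $G$ as follows.

* At a regular point, take $G=y$.
* At a saddle-node ($\alpha_i=0$), the strong separatrix is $E$. Dulac's normal form (see [MR]) gives an equation $G$ of $E$ with $V(G)=G^k\cdot\text{unit}$ for some $k\ge2$.
* At a non-degenerate point, take an equation $G$ of the separatrix transverse to $E$. It converges by the Briot–Bouquet theorem, and $V(G)=G\cdot\text{unit}$.

In the first two cases, $G\circ\exp(sv)=G+s\,t^l\cdot\text{unit}$ for some $l\ge0$. The formal implicit function theorem gives $\lambda$ such that $G\circ\Phi^\lambda$ is a high-order truncation in $t$ of $G\circ\Phi$.

In the third case, $G\circ\Phi=G^0e$, where $G^0$ is a convergent equation of the corresponding separatrix of $\mathcal F$ and $e$ is an invertible $t$-series. Here $G\circ\exp(sv)=G\,(1+s\,t^m\cdot\text{unit})$. So we can choose $\lambda$ such that $G\circ\Phi^\lambda$ is $G^0$ times a truncation of $e$.

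In all cases $G\circ\Phi^\lambda$ converges. At a nearby regular point of $E$, use coordinates $(y,H')$, where $H'$ is a convergent first integral of $\mathcal F'$. There $\partial_yG=H'^{\,k}\cdot\text{unit}$ for some $k\ge0$. So
$$G=G_0(H')+H'^{\,k}G_1,$$
where $(G_1,H')$ is a coordinate system. By $(**)$, $H'\circ\Phi^\lambda$ converges, and hence so does $G_1\circ\Phi^\lambda$. Thus $\Phi^\lambda$ converges at these regular points. It converges at the central point by the maximum principle. This proves Claim 1.

**Claim 2.** *If $\lambda$ is good, then $\lambda'$ is good if and only if $\lambda'-\lambda$ converges.*

The map $\Phi^{\lambda'}$ is obtained from $\Phi^\lambda$ by flowing for time $\lambda'-\lambda$, which gives sufficiency. Conversely, at regular points $y\circ\exp(sv)=y+s\,t^m\cdot\text{unit}$. After dividing by $t^m$, the analytic implicit function theorem recovers $\lambda'-\lambda$ from the two convergent maps. At singular points, use the maximum principle. This proves Claim 2.

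By Claim 2, the average of a good series over the finite group of a chart is good. So we have good series $\lambda_a$ on an open cover of $E$ in $M$, with holomorphic differences $\lambda_a-\lambda_b$.

The surface $M$ is a normal modification of a smooth surface germ, so $H^1(\mathcal O_M)=0$ on the germ along $E$. Hence $\lambda_a-\lambda_b=\sigma_a-\sigma_b$ with $\sigma_a$ holomorphic. The restrictions $\sigma_a|_E$ glue to a constant, which we may take to be $0$.

The good series $\lambda_a-\sigma_a$ glue to a global series $\lambda$. Its term of order $k$ in $t$ is a holomorphic function of weight $k$ on $\mathbb C^2\setminus\{0\}$, hence a polynomial. So $\lambda$ is a formal function on $(\mathbb C^2,0)$ with $\lambda(0)=0$.

Then $\Phi^\lambda$ is a formal automorphism of $(\mathbb C^2,0)$ conjugating $\mathcal F$ to $\mathcal F'$. It converges in the charts of $M$, so it converges by Lemma 2. ∎

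## 7. Examples

**Example 1: the residues are needed.** Let $S=\{xy(x+y)=0\}$. Take $\eta=\eta_0$ with residues $(i,\,2i,\,1-3i)$, and then with residues $(1+i,\,-1+2i,\,1-3i)$. Both foliations are non-dicritical generalized curves, and they have the same linear holonomy. They are not conjugate, since the two triples are not permutations of each other. So equality of the indices has to be understood in the statement of [G1].

**Example 2: the decorations are needed.** Let $S=\{xy(y-x)=0\}$, $K=y(y-x)/x^3$ and $K'=K+y/x$. The forms $-dK/K$ and $-dK'/K$ define elements of $\mathcal Q(S)$. Both have residues $(3,-1,-1)$ and trivial holonomy.

For the first, the distinguished first integrals along both resonant lines are multiples of $1/K$. For the second, they are multiples of $1/K'$ and of $1/(K'-1)$, which are not proportional. By Theorem A, the two pairs $(\mathcal F,S)$ are not conjugate.

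**Example 3: commuting germs.** Let $S=\{x_1\cdots x_n=0\}$, and let $\alpha_j>0$ with $\sum\alpha_j=1$. Take commuting holomorphic germs $g_1,\dots,g_n$ with $g_j'(0)=e^{2\pi i\alpha_j}$ and $g_1\circ\dots\circ g_n=\mathrm{id}$. By Theorems A and B, they form the holonomy of a holomorphic foliation in $\mathcal Q(S)$ with residues $\alpha$, unique up to radial conjugacy. No Diophantine condition is required. This extends the realization theorem of [PY] to commuting families.
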